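# A duality-free proof that the fixpoint and logical pseudometrics of a diffusion coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Clerc and Panangaden defined a behavioural pseudometric for diffusions by iterating optimal transport on path space. They proved that it is a least fixpoint, that it equals the distance induced by a real-valued logic, and that it dominates their earlier pseudometric based on transition kernels. We prove all of this, and the corresponding theorem for kernels, from one lemma. In the proof of the lemma, a minimizer of a smooth function of finitely many variables produces both a coupling and a formula that nearly matches its cost. We use no duality theorem, no Stone–Weierstrass theorem and no stability theory for optimal transport. The argument also covers the undiscounted case and processes with jumps.

## 1. The theorem

### Setting

Let $E$ be a Polish space and let $\Omega=C([0,\infty),E)$, which is Polish under locally uniform convergence. Let $(\mathbb P^x)_{x\in E}$ be Borel probability measures on $\Omega$ such that $x\mapsto\mathbb P^x$ is weakly continuous and $\omega(0)=x$ holds $\mathbb P^x$-almost surely. Every diffusion in the sense of [CCP2] has these properties. Write $P_t(x)$ for the law of $\omega(t)$ under $\mathbb P^x$. Fix a continuous function $obs:E\to[0,1]$ and a discount factor $0<c\le1$.

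We write $\mu(f)=\int f\,d\mu$. For a bounded Borel cost $\rho$, put
$$W(\rho)(\mu,\nu)=\inf\{\gamma(\rho):\gamma\text{ is a coupling of }\mu\text{ and }\nu\}.$$

**The functionals.** Let $\mathcal P$ be the set of lower semicontinuous pseudometrics $E\times E\to[0,1]$. For $m\in\mathcal P$, define
$$
\begin{aligned}
U(m)(\omega,\omega')&=\sup_{t\ge0}c^t\,m(\omega(t),\omega'(t)),\\
\mathcal G(m)(x,y)&=W(U(m))(\mathbb P^x,\mathbb P^y),\\
\mathcal F(m)(x,y)&=\sup_{t\ge0}c^t\,W(m)(P_t(x),P_t(y)).
\end{aligned}
$$
The cost $U(m)$ is a supremum of lower semicontinuous functions, so it is Borel. Both $\mathcal G$ and $\mathcal F$ are monotone in $m$, and their values are symmetric in $(x,y)$. Set
$$d_0(x,y)=\delta_0(x,y)=|obs(x)-obs(y)|,\qquad d_{n+1}=\mathcal G(d_n),\qquad \delta_{n+1}=\mathcal F(\delta_n),$$
and let $\overline d=\sup_n d_n$ and $\overline\delta=\sup_n\delta_n$. That the iterates stay in $\mathcal P$ is part of the theorem.

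**The logics.** Let $q$ range over $\mathbb Q\cap[0,1]$ and $t$ over $\mathbb Q_{\ge0}$. The grammars are
$$
\begin{aligned}
f\in\mathcal L_\sigma&::= q\mid obs\mid 1-f\mid \textstyle\int g,\\
g\in\mathcal L_\tau&::= f\circ ev_t\mid\min\{g_1,g_2\}\mid\max\{g_1,g_2\}\mid g\ominus q\mid g\oplus q,
\end{aligned}
$$
for the trajectory logic, and
$$f\in\Lambda::= q\mid obs\mid 1-f\mid\min\{f_1,f_2\}\mid f\ominus q\mid\langle t\rangle f$$
for the kernel logic. Formulas of $\mathcal L_\sigma$ and $\Lambda$ denote functions $E\to[0,1]$, and those of $\mathcal L_\tau$ denote functions $\Omega\to[0,1]$. The modalities are interpreted by
$$(\textstyle\int g)(x)=\mathbb P^x(g),\qquad (f\circ ev_t)(\omega)=c^tf(\omega(t)),\qquad (\langle t\rangle f)(x)=c^tP_t(x)(f).$$
Writing $[z]=\min\{1,\max\{0,z\}\}$, we have $g\oplus q=[g+q]$ and $g\ominus q=[g-q]$. These are exactly the operations $g\mapsto[g+a]$ with $a\in\mathbb Q$, which we call *shifts*. We identify formulas with the functions they denote.

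For a nonempty set $A$ of $[0,1]$-valued functions on a common domain, put
$$D_A(x,y)=\sup_{f\in A}\,(f(x)-f(y)).$$
The logical distances are $\ell=D_{\mathcal L_\sigma}$ and $\lambda=D_\Lambda$. Absolute values would change nothing, since both sets are closed under $f\mapsto1-f$.

> **Theorem.** Let $0<c\le1$.
>
> **(a)** All $d_n$ lie in $\mathcal P$, and $\overline d=\ell$. This pseudometric is the least fixpoint of $\mathcal G$ in $\mathcal P$ that is at least $d_0$.
>
> **(b)** All $\delta_n$ lie in $\mathcal P$, and $\overline\delta=\lambda$. This pseudometric is the least fixpoint of $\mathcal F$ in $\mathcal P$ that is at least $d_0$.
>
> **(c)** $\lambda=\overline\delta\le\overline d=\ell$.

### Previous proofs

For diffusions and $c<1$, parts (a) and (c) are the main results of Chen, Clerc and Panangaden [CCP2]; see also their earlier preprint [CCP0]. Part (b), for $c<1$, is the main result of [CCP1]. I know of no proof of (a) other than theirs. The proof in [CCP2] has four stages.

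1. It shows that $U$ and $\mathcal G$ preserve continuity. This uses $c<1$ and the stability of optimal transport plans [V, Theorem 5.20].
2. It shows that $\overline d$ is a fixpoint, using a lemma on increasing costs that rests on Prokhorov's theorem.
3. It shows separately that $\ell$ is a fixpoint. After a second use of that lemma, Kantorovich duality [V, Theorem 5.10] supplies an optimal test function. This function is approximated by formulas on large compact sets, using a two-point interpolation lemma and the lattice Stone–Weierstrass theorem.
4. It proves $\ell\le\overline d$ by structural induction.

The approximation method goes back to van Breugel and Worrell [BW] in discrete time. Stone–Weierstrass arguments also underlie the general theorems of Forster et al. [F+]. The theorem of Luckhardt, Beohar and Kupke for analytic state spaces [LBK] uses both Stone–Weierstrass and duality.

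### What is new

The contribution is the proof, which makes two changes.

First, we construct a coupling and a formula together. There is then no abstract test function to obtain or to approximate, so duality, two-point interpolation and Stone–Weierstrass all disappear.

Second, we apply this construction at every modal depth. The resulting identity $\mathcal G(\ell_n)=\ell_{n+1}$ replaces all four stages above, and no continuity of $U(m)$ or $\mathcal G(m)$ is needed.

Beyond calculus and basic measure theory, the proof in Sections 2 and 3 uses one result, which [CCP2] also uses.

> **Ulam–Prokhorov** [B, Theorems 1.3 and 5.1]. On a Polish space, every Borel probability measure is tight, and every tight sequence of probability measures has a weakly convergent subsequence.

As by-products we obtain the case $c=1$, an exact logical description of each iterate, and an extension of (a) and (c) to processes with jumps (Section 4).

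Several ingredients have precedents. The statement of the lemma below can also be derived from duality and Stone–Weierstrass, as in stage 3. The prices in our proof come from semi-discrete optimal transport [AHA], in the smoothed form used for numerical purposes in [GCPB]. The function $h$ has the form of the McShane–Whitney extension [M]. For finite Markov chains, Rady and van Breugel [RB] build min–max formulas from dual solutions. Matching iterates with modal depth is familiar in discrete time; see for instance [WSPK].

## 2. A coupling and a formula from one minimization

> **Lemma.** Let $X$ be a Polish space. Let $L$ be a nonempty countable set of continuous functions $X\to[0,1]$ that is closed under $\min$, $\max$ and shifts. Then, for all Borel probability measures $\mu,\nu$ on $X$,
> $$W(D_L)(\mu,\nu)=\sup_{g\in L}\,\bigl(\mu(g)-\nu(g)\bigr),$$
> and the infimum defining the left side is attained.

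The idea is to cut $X$ into finitely many cells and give each cell a price. Each point sends its mass mostly to the cells for which distance plus price is nearly least. For suitable prices this is a coupling, and the least value of distance plus price is essentially a member of $L$.

*Proof.* Call the right side $r$. For every coupling $\gamma$ and every $g\in L$, integrating $g(x)-g(y)\le D_L(x,y)$ gives $\mu(g)-\nu(g)\le\gamma(D_L)$. So it suffices to find a coupling with $\gamma(D_L)\le r$.

Enumerate $L$ as $g_1,g_2,\dots$ and put
$$\rho_k(x,y)=\max_{j\le k}\,(g_j(x)-g_j(y)).$$
These functions are continuous, take values in $[-1,1]$, satisfy the triangle inequality and increase to $D_L$. In Steps 1–3 we fix $k$ and write $\varepsilon=1/k$.

**Step 1: the prices.** Partition $X$ into finitely many Borel cells according to the value of $(\lfloor kg_1\rfloor,\dots,\lfloor kg_k\rfloor)$. Let $B_1,\dots,B_N$ be the cells with $\nu_i:=\nu(B_i)>0$, and pick $b_i\in B_i$. Note that $\rho_k\le\varepsilon$ on $B_i\times B_i$. Put $\beta=N/\varepsilon$. For $u\in\mathbb R^N$, define functions on $X$ by
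$$h_i=\rho_k(\cdot,b_i)+u_i,\qquad h=\min_i h_i,\qquad p_i=\frac{e^{-\beta h_i}}{\sum_l e^{-\beta h_l}}.$$
Choose $u$ to minimize the smooth function
$$J(u)=\int\log\sum_i e^{-\beta h_i}\,d\mu\qquad\text{subject to}\qquad\sum_i\nu_iu_i=0.$$
A minimizer exists. Indeed, $J(u)\ge-\beta(1+u_i)$ for each $i$. On a sublevel set of $J$, all coordinates are therefore bounded below, and the constraint then bounds them above.

Differentiating under the integral gives $\partial J/\partial u_i=-\beta\,\mu(p_i)$. At the minimizer the gradient is normal to the constraint hyperplane, so $(\mu(p_i))_i$ is a multiple of $(\nu_i)_i$. Both vectors have sum $1$. Hence
$$\mu(p_i)=\nu_i\qquad(1\le i\le N).\tag{1}$$

**Step 2: the coupling.** Define
$$\gamma_k(dx,dy)=\sum_i p_i(x)\,\mu(dx)\,\nu(dy\mid B_i).$$
Its first marginal is $\mu$ because $\sum_ip_i=1$, and its second marginal is $\nu$ by (1).

Since $p_i\le e^{-\beta(h_i-h)}$ and $se^{-\beta s}\le1/\beta$ for $s\ge0$, we have
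$$\sum_ip_i\,(h_i-h)\le N/\beta=\varepsilon.\tag{2}$$
For $x\in X$ and $y\in B_i$, the triangle inequality and the bound on $B_i\times B_i$ give
$$\rho_k(x,y)\le h_i(x)-u_i+\varepsilon,\qquad h(y)\le h_i(y)\le u_i+\varepsilon.$$
Integrate the first inequality against $\gamma_k$ and the second against $\nu$. In both cases the prices contribute $\sum_i\nu_iu_i=0$. Using (2), we obtain
$$\gamma_k(\rho_k)\le\mu\Bigl(\sum_ip_ih_i\Bigr)+\varepsilon\le\mu(h)+2\varepsilon,\qquad \nu(h)\le\varepsilon.$$
Therefore
$$\gamma_k(\rho_k)\le\mu(h)-\nu(h)+3\varepsilon.\tag{3}$$

**Step 3: the formula.** We have $h_i(x)-h_i(y)\le\rho_k(x,y)\le1$ for every $i$, so $h(x)-h(y)\le1$. Thus $h-\inf h$ takes values in $[0,1]$. Put $a_{ij}=u_i-g_j(b_i)-\inf h$. The truncation $[\,\cdot\,]$ is nondecreasing, so it commutes with $\min$ and $\max$, and
$$h-\inf h=[h-\inf h]=\min_{i\le N}\,\max_{j\le k}\,[g_j+a_{ij}].$$
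Replacing each $a_{ij}$ by a rational within $\eta$ gives a member of $L$ uniformly within $\eta$ of this function. As $\eta>0$ is arbitrary, $\mu(h)-\nu(h)\le r$. By (3),
$$\gamma_k(\rho_k)\le r+3/k.$$

**Step 4: the limit.** The sequence $(\gamma_k)$ is tight, because $\gamma_k((K\times K)^{\mathsf c})\le\mu(K^{\mathsf c})+\nu(K^{\mathsf c})$ for every compact $K\subseteq X$. Let $\gamma$ be a weak limit of a subsequence. It is again a coupling, since the projections are continuous. For $k\ge j$ we have $\gamma_k(\rho_j)\le\gamma_k(\rho_k)\le r+3/k$. Hence $\gamma(\rho_j)\le r$ for every $j$, and monotone convergence gives $\gamma(D_L)\le r$. ∎

## 3. Proof of the theorem

As sets of functions, $\Lambda\subseteq\mathcal L_\sigma$, because
$$\langle t\rangle f=\textstyle\int f\circ ev_t,\qquad \min\{f_1,f_2\}=\int\min\{f_1\circ ev_0,f_2\circ ev_0\},\qquad f\ominus q=\int\bigl((f\circ ev_0)\ominus q\bigr).$$
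So $\lambda\le\ell$, and **(c)** follows from (a) and (b).

There are countably many formulas. By induction they are all continuous, since $\omega\mapsto\omega(t)$ is continuous and $x\mapsto\mathbb P^x$ is weakly continuous. We also use the following observation.

> $(*)$ Suppose $D_A$ is symmetric. Then $D_A$ is unchanged if we add to $A$ functions built from its members and constants by $\min$, $\max$, shifts and $f\mapsto1-f$.

Indeed, the inequality $|f(x)-f(y)|\le D_A(x,y)$ holds for members of $A$ and for constants, and each operation preserves it.

Below, $n$ ranges over $\{0,1,2,\dots,\infty\}$, with $\infty+1=\infty$.

**Proof of (a).** Let $S_n\subseteq\mathcal L_\sigma$ and $T_n\subseteq\mathcal L_\tau$ consist of the formulas in which $\int$ is nested at most $n$ deep, and put $\ell_n=D_{S_n}$. This is the supremum of the continuous pseudometrics $|f(x)-f(y)|$ over $f\in S_n$, so $\ell_n\in\mathcal P$. Also $\ell_0=d_0$ and $\ell_\infty=\ell=\sup_{n<\infty}\ell_n$. We claim that
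$$\mathcal G(\ell_n)=\ell_{n+1}.\tag{4}$$

By definition,
$$U(\ell_n)(\omega,\omega')=\sup_{f\in S_n}\,\sup_{t\ge0}\,c^t\bigl(f(\omega(t))-f(\omega'(t))\bigr).$$
The expression inside is right-continuous in $t$, so rational times suffice. The formulas $f\circ ev_t$ with $f\in S_n$ generate $T_n$ under $\min$, $\max$ and shifts. Hence $U(\ell_n)=D_{T_n}$ by $(*)$. The Lemma, with $X=\Omega$ and $L=T_n$, now gives
$$\mathcal G(\ell_n)(x,y)=\sup_{g\in T_n}\bigl((\textstyle\int g)(x)-(\int g)(y)\bigr).$$
The functions $\int g$ with $g\in T_n$ include $obs=\int obs\circ ev_0$. Together with the rational constants, they generate $S_{n+1}$ under $f\mapsto1-f$. So $(*)$ gives (4).

For finite $n$, (4) shows by induction that $d_n=\ell_n\in\mathcal P$. Thus $\overline d=\ell$. For $n=\infty$, it says that $\ell$ is a fixpoint. Finally, let $m\in\mathcal P$ be a fixpoint with $m\ge d_0$. If $d_n\le m$, then $d_{n+1}\le\mathcal G(m)=m$. Hence $\overline d\le m$.

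**Proof of (b).** Let $\Lambda_n\subseteq\Lambda$ consist of the formulas in which the modalities $\langle t\rangle$ are nested at most $n$ deep, and put $\lambda_n=D_{\Lambda_n}\in\mathcal P$. Applying $(*)$ to $\{obs,1-obs\}$ gives $\lambda_0=\delta_0$. The set $\Lambda_n$ is closed under $\min$, $\ominus$ and $f\mapsto1-f$, hence also under $\max$ and $\oplus$. The Lemma, with $X=E$ and $L=\Lambda_n$, gives
$$\mathcal F(\lambda_n)(x,y)=\sup_{f\in\Lambda_n}\,\sup_{t\ge0}\,c^t\bigl(P_t(x)(f)-P_t(y)(f)\bigr).$$
By bounded convergence along paths, the expression inside is right-continuous in $t$, so rational times suffice. The functions $\langle t\rangle f$ with $f\in\Lambda_n$ include $obs=\langle0\rangle obs$. Together with the rational constants, they generate $\Lambda_{n+1}$ under the operations in $(*)$. Thus $\mathcal F(\lambda_n)=\lambda_{n+1}$. The last paragraph of the proof of (a) now applies with $\mathcal F,\delta,\lambda$ in place of $\mathcal G,d,\ell$. ∎

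## 4. Complements

The proof of the Theorem is complete, and it does not depend on this section.

### Processes with jumps

Let $\Omega$ instead be the space of càdlàg paths in $E$. It is Polish in the Skorokhod topology, and the evaluations generate its Borel sets [EK, Chapter 3, Theorem 5.6 and Proposition 7.1].

> **Proposition.** The Theorem also holds when $\mathbb P^x$ is the law, started at $x$, of a time-homogeneous Markov process with càdlàg paths such that $x\mapsto P_t(x)$ is weakly continuous for each $t$.

This covers all the processes of [CCP1]. It also covers the jump process in [CCP2, Section 7], which needs a separate fixpoint argument there.

*Proof.* In passing to rational times we used only right-continuity. It remains to replace the three uses of continuity of the maps $\omega\mapsto\omega(t)$ and $x\mapsto\mathbb P^x$.

*The cost $U(m)$ is Borel for $m\in\mathcal P$.* Right-continuity of paths and lower semicontinuity of $m$ give
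$$c^tm(\omega(t),\omega'(t))\le\liminf_{s\downarrow t}c^sm(\omega(s),\omega'(s)).$$
So the supremum defining $U(m)$ can be taken over rational times.

*State formulas are continuous.* By induction, a path formula has the form $g(\omega)=\Phi(\omega(t_0),\dots,\omega(t_k))$, where $0=t_0<\dots<t_k$ and $\Phi$ is bounded and continuous. Integrate the last variable of $\Phi(z_0,\dots,z_k)$ against $P_{t_k-t_{k-1}}(z_{k-1})$. The result is bounded and continuous in $(z_0,\dots,z_{k-1})$, because products of weakly convergent probability measures on Polish spaces converge weakly [B, Theorem 2.8]. By the Markov property, $k$ such integrations produce $\int g$, which is therefore continuous.

*The Lemma applies to path formulas.* These are now only Borel. However, a Borel map from a Polish space to a second countable space is continuous for some finer Polish topology with the same Borel sets [K, Theorem 13.11]. Apply this to $(g_j)_j:X\to[0,1]^{\mathbb N}$. The conclusion of the Lemma depends only on the Borel sets, so the Lemma holds for Borel functions too. ∎

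### Continuity of the iterates

For continuous paths and $c<1$, [CCP2] shows along the way that each $d_n$ is continuous. We did not need this, but it is quickly recovered.

Suppose $d_n$ is continuous and $x_k\to x$. Skorokhod's representation theorem [B, Theorem 6.7] gives random paths $\omega_k$ and $\omega$, with laws $\mathbb P^{x_k}$ and $\mathbb P^x$, such that $\omega_k\to\omega$ locally uniformly almost surely. Then $d_n(\omega_k(t),\omega(t))\to0$ uniformly on each interval $[0,T]$, while times after $T$ contribute at most $c^T$ to $U(d_n)$. By bounded convergence,
$$d_{n+1}(x_k,x)\le\mathbb E\,U(d_n)(\omega_k,\omega)\longrightarrow0.$$
The triangle inequality now shows that $d_{n+1}$ is continuous.
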